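\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\bar{\mathcal{P}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\pn}{\pi^N_\tau}

\begin{document}
\title[Sharp central limit theorem for full discretization]{Sharp range and
Berry--Esseen bound in the central limit theorem for full discretization of
parabolic SPDE}
\author{Claude}
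\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-averaging estimator of the spectral Galerkin exponential Euler
discretization of a parabolic stochastic partial differential equation, with step
size $\tau$, dimension $N$ and time horizon $T$. For noise of regularity
$\beta\in(0,1]$ and test functions of H\"older order $s\in(0,2]$, the Kolmogorov
distance between the normalized estimator and its Gaussian limit is shown to be
$O\big(T^{-1/2}+T^{1/2}(\tau+N^{-2})^{s\beta/2}\big)$, with no relation imposed
between $\tau$, $N$ and $T$. When the noise has exact regularity $\beta<1$, as
space-time white noise does, the central limit theorem holds for all such test
functions if and only if $T(\tau+N^{-2})^{s\beta}\to0$. The drift need not be
contractive, and the noise has to act only on the finitely many modes that may be
unstable. The main ingredient is a weak error estimate with no loss in the
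exponent and no logarithm. It is obtained by averaging over a random shift of the
time grid and reflecting the noise on dyadic time intervals.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the distribution of the error made when the ergodic
limit of a parabolic stochastic partial differential equation (SPDE) is computed
from one long numerical trajectory. We work with
\begin{equation}\label{spde}
\dd X(t)=AX(t)\dd t+F(X(t))\dd t+\dd W(t),\qquad X(0)=X_0,
\end{equation}
in $H=L^2(0,1)$, where $A$ is the Dirichlet Laplacian, $F$ is Lipschitz and $W$ is
a generalized $Q$-Wiener process whose spatial regularity is measured by
$\beta\in(0,1]$. Let $\pi$ be the invariant measure, and let $X^N_k$ be the
exponential Euler approximation with step size $\tau$ and $N$ Galerkin modes. Put
\[
\Pi^N_\tau(h):=\frac1m\sum_{k=0}^{m-1}h(X^N_k),\qquad T:=m\tau,\qquad
\ve:=\tau+N^{-2}.
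\]
We say that the central limit theorem (CLT) holds for $h$ if
\begin{equation}\label{clt}
\sqrt T\,\big[\Pi^N_\tau(h)-\pi(h)\big]\overset{d}{\longrightarrow}\cN(0,\sigma^2)
\quad\text{as }T\to\infty,\ \ve\to0,
\end{equation}
where $\sigma^2$ is the asymptotic variance of the exact solution.

Chen, Dang, Hong and Zhou \cite{CDHZ} proved \eqref{clt} for $h\in\mathcal C^4_b$,
$T=\tau^{-\beta}$ and $N=\lfloor\tau^{-\alpha}\rfloor$ with
$\alpha\in(\frac14,\frac12)$. They assume that the equation is contractive, that
$F$ has four derivatives, and that $Q$ is non-degenerate and commutes with $A$.
The strongest later result that we know for this scheme is due to Chen, Dang, Hong
and Song \cite[Section 3.2.2]{CDHS}. For contractive equations they take
$N=\tau^{-1/2}$ and $T=\tau^{-2\lambda}$. They allow $\lambda<s\beta/2$ when $h$
is H\"older continuous of order $s\le1$ and, by appeal to known weak error
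estimates, $\lambda<\beta$ when $h$ has two bounded derivatives. Neither result
comes with a rate or a converse. Three questions remain.
\begin{itemize}
\item[(i)] For exactly which $(\tau,N,T)$ does \eqref{clt} hold?
\item[(ii)] What is the rate of convergence in \eqref{clt}?
\item[(iii)] Can one dispense with both contractivity and non-degeneracy?
\end{itemize}

In finite dimensions, the CLT for the Euler--Maruyama scheme is proved in
\cite{LTX}, and a Berry--Esseen bound with a logarithmic factor in \cite{FHX}. For
\eqref{spde} the answers depend on the bias of the numerical invariant measure.
The estimates in \cite{BK,CGW} lose an arbitrarily small power of the mesh size.
Br\'ehier \cite{B} showed, for $F=0$, that the weak order is halved for Lipschitz
test functions. Long-time error bounds for other schemes, with noise acting on low
modes, are given in \cite{GM,CS,CL}. The bound of Cai and Liu \cite{CL} has no
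loss; it concerns $\mathcal C^3_b$ test functions and noise that is smoother than
trace class.

Our main result is that, for $h$ of H\"older order $s\in(0,2]$ with $\sigma>0$,
\begin{equation}\label{BE}
\sup_{y\in\mathbb R}\Big|\mathbb P\big(\sqrt T\,[\Pi^N_\tau(h)-\pi(h)]\le\sigma y\big)
-\Phi(y)\Big|\le C\big(T^{-\frac12}+T^{\frac12}\ve^{\frac{s\beta}2}\big),
\end{equation}
where $\Phi$ is the standard normal distribution function; see
Theorem~\ref{main}. In place of contractivity and non-degeneracy, we assume
dissipativity at infinity and ask that the noise reach the modes that may be
unstable. Theorem~\ref{sharp} gives the converse. If the noise has exact
regularity $\beta<1$, then for \emph{every} admissible drift the CLT holds for all
$h$ of order $s$ if and only if $T\ve^{s\beta}\to0$. For space-time white noise
and $s=2$, this condition reads
\[
T\tau\to0\quad\text{and}\quad TN^{-2}\to0 .
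\]

We do not use a Poisson equation. The fluctuation around the numerical ergodic
limit is treated by Nagaev's spectral method \cite{N,HH}. The spectral gap that it
requires comes from asymptotic coupling \cite{H,HM08} and the form of Harris'
theorem in \cite{HM11}. For the bias, we linearize the error and pair it with the
noise, in the spirit of the duality method of \cite{AKL}. Two devices remove the
usual loss. We compare the exact solution with the scheme on a randomly shifted
grid, so that the averaged error kernel is of second order. We then estimate the
pairing by reversing the sign of the noise on dyadic time intervals. For the lower
bound we use test functions that detect missing high frequencies, an idea taken
from \cite{B}, and combine them into one function by a gliding hump construction.

Section~\ref{s2} contains the setting and the spectral gap, which is proved in
Section~\ref{s4}. Section~\ref{s3} states the main results and reduces them to four
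propositions, whose proofs occupy Section~\ref{s5}. The a priori estimates are
proved in the appendix.

\section{Preliminaries}\label{s2}
Positive constants $c,C$ may depend on $F,Q,h$ and on the exponents involved, but
never on $\tau,N,m$ or the starting point. We write $\|\cdot\|_{L^p}$ for the norm
of $L^p(\Omega)$, $\|\cdot\|_{\cL_2}$ for the Hilbert--Schmidt norm, and
$\langle x\rangle:=1+\|x\|$. For well-posedness, Girsanov's theorem and the
Krylov--Bogoliubov theorem we refer to \cite{DZ}.

\subsection{Settings}
Let $-Ae_j=\lambda_je_j$ with $\lambda_j=\pi^2j^2$ and $(e_j)$ orthonormal, and let
$S(t)=e^{tA}$. Denote by $P^N$ the orthogonal projection onto
$H_N=\mathrm{span}\{e_1,\dots,e_N\}$. We have $W=Q^{1/2}\tilde W$, where $\tilde W$
is a cylindrical Wiener process and $Q\in\cL(H)$ is self-adjoint and nonnegative.
The initial datum $X_0$ is an $H$-valued random variable independent of $\tilde W$.
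The following three assumptions are in force unless stated otherwise.

\begin{assumption}\label{aF}
The map $F:H\to H$ is Lipschitz with constant $L_F$. There are $K\in\mathbb R$ and
$K_0<\lambda_1$ such that, for $x,y\in H$,
\[
\langle F(x)-F(y),x-y\rangle\le K\|x-y\|^2,\qquad
\langle F(x),x\rangle\le K_0\|x\|^2+C .
\]
\end{assumption}

\begin{assumption}\label{aQ}
\textup{(i)} For some $\beta\in(0,1]$, we have
$\int_0^t\|S(r)Q^{1/2}\|_{\cL_2}^2\dd r\le Ct^\beta$ for all $t>0$.

\textup{(ii)} If $\lambda_j\le K$, then $e_j\in\mathrm{Range}(Q^{1/2})$.
\end{assumption}

\begin{assumption}\label{aS}
Let $s\in(0,2]$. If $s>1$, then $F$ is G\^ateaux differentiable and, for some
$\kappa\in[0,1)$,
\[
\|(-A)^{-\kappa}(DF(x)-DF(y))\|_{\cL(H)}\le C\|x-y\|^{s-1},\qquad x,y\in H.
\]
If $s\le1$, nothing is required and we set $\kappa=0$.
\end{assumption}

In the contractive case $K<\lambda_1$, the second inequality of
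Assumption~\ref{aF} is automatic and Assumption~\ref{aQ}(ii) is void. Put
$q_j:=\langle Qe_j,e_j\rangle$. The integral in Assumption~\ref{aQ}(i) equals
$\sum_jq_j(1-e^{-2\lambda_jt})/(2\lambda_j)$, so this assumption follows from
$\|(-A)^{(\beta-1)/2}Q^{1/2}\|_{\cL_2}<\infty$. Hence the hypotheses of
\cite{CDHZ} imply ours with $s=2$. Unlike the Hilbert--Schmidt condition,
Assumption~\ref{aQ}(i) admits $Q=\mathrm{Id}$ with $\beta=\frac12$.
Assumption~\ref{aS} holds, with any $\kappa\in(\frac14,1)$, for the Nemytskii
operator of a function whose derivative is bounded and $(s-1)$-H\"older, because
$(-A)^{-\kappa}$ maps $L^1(0,1)$ into $H$. For example, $F(x)=b\sin x$ with white
noise is admissible for every $b\in\mathbb R$.

We next define the test functions. Let $V_a(x):=e^{a\|x\|}$ for $a\ge0$. For
$g:H\to\mathbb C$, let $g'$ be the Fr\'echet derivative if $s>1$, and let $g':=0$
if $s\le1$. Set $\|g\|_{0,a}:=\sup|g|/V_a$ and
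\[
\|g\|_{s,a}:=\sup_x\frac1{V_a(x)}\Big(|g(x)|+\|g'(x)\|
+\sup_{0<\|v\|\le1}\frac{|g(x+v)-g(x)-g'(x)v|}{\|v\|^s}\Big).
\]
Let $\sH^s_a$ be the space on which this norm is finite. We use the same notation
on $H_N$. The test functions are the real-valued elements of
$\sH^s:=\bigcap_{a>0}\sH^s_a$, a class that allows any polynomial growth. The
subspace $\sH^s_0$ consists of the bounded Lipschitz functions if $s=1$, and of
the bounded functions with bounded Lipschitz derivative if $s=2$.

Put $\gamma:=s\wedge1$. Then $\|g\|_{\gamma,a}\le C\|g\|_{s,a}$ and
$\|fg\|_{s,2}\le C\|f\|_{s,1}\|g\|_{s,1}$. For all $x,y$,
\begin{align}
|g(y)-g(x)-g'(x)(y-x)|&\le C\|g\|_{s,a}(V_a(x)+V_a(y))\|x-y\|^s,\label{tay}\\
\|g'(x)-g'(y)\|&\le C\|g\|_{s,a}(V_a(x)+V_a(y))\|x-y\|^{s-1}\qquad(s>1).\label{hol}
\end{align}
Indeed, if $\mathsf r(x,v)$ is the Taylor remainder in the norm, then
$(g'(x+v)-g'(x))u=\mathsf r(x,v+u)-\mathsf r(x,v)-\mathsf r(x+v,u)$. Taking
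$\|u\|=\|v\|\le\frac12$ gives \eqref{hol} for nearby points, and both bounds are
trivial for distant points.

\subsection{Full discretization}
With $t_k=k\tau$ and $\Delta W_k=W(t_{k+1})-W(t_k)$, the scheme is
\begin{equation}\label{scheme}
X^N_{k+1}=P^NS(\tau)\big(X^N_k+\tau F(X^N_k)+\Delta W_k\big),\qquad X^N_0=P^NX_0 .
\end{equation}
We write $X(t,x)$ and $X^N_k(x)$ for the solutions started at $x\in H$ and at
$x\in H_N$, respectively. Put
\[
\delta:=\ve^{\beta/2},\qquad\mu(t):=\min\{1,\ve/t\},\qquad
\varrho(M):=\sum_{j>M}q_j/\lambda_j .
\]
Since $\ve\le2$, we have $\ve^{1/2}\le C\delta$ and
$\ve\le C\delta^2\le C\delta^s$. We shall often use
\begin{equation}\label{mu}
\int_0^3\mu\,\dd t\le C\ve^{\frac12},\qquad
\int_0^\infty\mu^p\dd t\le C\ve\ \ (p>1),\qquad
\int_0^\infty\mu(t)^2\|S(\tfrac t4)Q^{\frac12}\|^2_{\cL_2}\dd t\le C\ve^\beta .
\end{equation}
The last integral is at most $C\sum_{l\ge0}4^{-l}(2^l\ve)^\beta$, by a dyadic
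decomposition and Assumption~\ref{aQ}(i).

\begin{prop}\label{apriori}
There are $c_0>0$ and $\tau_0\in(0,\frac12]$ such that, for $p\ge1$, $a>0$ and
$t\ge0$,
\begin{equation}\label{mom}
\|X(t,x)\|_{L^p}\le C\langle x\rangle,\qquad
\|V_a(X(t,x))\|_{L^p}\le C\exp\big(ae^{-c_0t}\|x\|\big),
\end{equation}
and $\|X(t,x)-X(t,y)\|\le e^{L_Ft}\|x-y\|$. For $\tau\le\tau_0$, the same bounds
hold for $X^N_k$ with $t=t_k$. Both \eqref{spde} and \eqref{scheme} have invariant
probability measures, and the integral of $V_a$ against any of them is at most
$C(a)$. A stationary solution of \eqref{spde} satisfies
\begin{equation}\label{incr}
\|X(u)-X(0)\|_{L^2}\le Cu^{\beta/2},\qquad0\le u\le1 .
\end{equation}
\end{prop}

\subsection{Markov semigroups}
Let $\cP_tg(x):=\E g(X(t,x))$ and $\bP_{t_k}g(x):=\E g(X^N_k(x))$.

\begin{prop}\label{gap}
After decreasing $\tau_0$ if necessary, the invariant measures $\pi$ of
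\eqref{spde} and $\pn$ of \eqref{scheme}, $\tau\le\tau_0$, are unique. For every
$a>0$,
\[
\|\cP_tg-\pi(g)\|_{s,a}\le Ce^{-ct}\|g\|_{s,a},\qquad
\|\bP_{t_k}g-\pn(g)\|_{\gamma,a}\le Ce^{-ct_k}\|g\|_{\gamma,a}.
\]
\end{prop}

From now on $\tau\le\tau_0$. For $h\in\sH^s$, the covariances
$\mathsf c(t):=\pi(h\cP_th)-\pi(h)^2$ and
$\bar{\mathsf c}(t_k):=\pn(h\bP_{t_k}h)-\pn(h)^2$ decay exponentially. Thus the
asymptotic variances
\[
\sigma^2:=2\int_0^\infty\mathsf c(t)\dd t,\qquad
\sigma_{N,\tau}^2:=\tau\bar{\mathsf c}(0)+2\tau\sum_{k\ge1}\bar{\mathsf c}(t_k)
\]
are finite. In the setting of \cite{CDHZ}, $\sigma^2$ equals the variance
$\pi(\|Q^{1/2}D\phi\|^2)$ used there, since both are the limit of
$T^{-1}\mathrm{Var}\int_0^Th(X(t))\dd t$.

\section{Main results and idea of their proofs}\label{s3}

\subsection{Central limit theorem of full discretization}
Limits are taken along an arbitrary sequence of triples $(\tau,N,m)$ with
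$\ve\to0$ and $T\to\infty$.

\begin{thm}\label{main}
Let Assumptions \ref{aF}--\ref{aS} hold, and let $h\in\sH^s$.
\begin{itemize}
\item[(i)] $|\pn(h)-\pi(h)|\le C\ve^{s\beta/2}$.
\item[(ii)] With no further condition on $\tau,N,m$ or $X_0$,
\[
\sqrt T\,\big[\Pi^N_\tau(h)-\pn(h)\big]\overset d\longrightarrow\cN(0,\sigma^2).
\]
Hence the CLT \eqref{clt} holds if and only if $\sqrt T\,[\pn(h)-\pi(h)]\to0$. In
particular, it holds if $T\ve^{s\beta}\to0$.
\item[(iii)] If $\sigma>0$ and $\E e^{\|X_0\|}<\infty$, then \eqref{BE} holds for
all $\tau\le\tau_0$, $N\ge1$ and $T\ge1$, with a constant proportional to
$\E e^{\|X_0\|}$.
\end{itemize}
\end{thm}

In the regime of \cite{CDHZ}, namely $T=\tau^{-\beta}$ and
$N=\lfloor\tau^{-\alpha}\rfloor$, the choice $s=2$ gives the CLT for every
$\alpha>\frac14$, with the rate $\tau^{\beta/2}+\tau^{(2\alpha-1/2)\beta}$.

\begin{thm}\label{sharp}
Fix a sequence of triples $(\tau,N,m)$ as above.
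\begin{itemize}
\item[(i)] Let Assumptions \ref{aF}--\ref{aS} hold with $\beta<1$, and suppose
that $\varrho(M)\ge cM^{-2\beta}$ for all $M\ge1$. Then the CLT holds for every
$h\in\sH^s_0$ if and only if $T\ve^{s\beta}\to0$.
\item[(ii)] Let Assumptions \ref{aF} and \ref{aS} hold, and suppose that $T\ve^s$
is unbounded. Then there are a trace-class $Q$, satisfying Assumption \ref{aQ}
with $\beta=1$, and an $h\in\sH^s_0$ for which the CLT fails.
\end{itemize}
\end{thm}

Part (i) applies to $Q=(-A)^{1/2-\beta}$ for every $\beta\in[\frac12,1)$, and so to
white noise. For $\beta=1$ the converse is weaker: it is a worst-case statement,
and it does not decide the case where $T\ve^s$ is bounded but does not tend to
zero. Superlinear drifts and multiplicative noise, which \cite{CDHS,CL} treat for
other schemes, are not considered here.

\subsection{Idea of the proof}
We separate the fluctuation from the bias:
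\begin{equation}\label{dec}
\sqrt T\,[\Pi^N_\tau(h)-\pi(h)]
=\underbrace{\sqrt T\,[\Pi^N_\tau(h)-\pn(h)]}_{=:\,\Xi}+\sqrt T\,[\pn(h)-\pi(h)].
\end{equation}
The first two propositions compare the scheme with the equation. The third treats
$\Xi$, and the fourth bounds the bias from below.

\begin{prop}\label{weak}
For $a>0$, $g\in\sH^s_a$, $x\in H_N$ and $k\ge1$,
\[
|\bP_{t_k}g(x)-\cP_{t_k}g(x)|\le C\|g\|_{s,a}V_{2a}(x)(1+t_k^{-\kappa})\delta^s .
\]
Consequently, $|\pn(g)-\pi(g)|\le C\|g\|_{s,a}\delta^s$.
\end{prop}

\begin{prop}\label{var}
For $h\in\sH^s$, we have $|\sigma^2_{N,\tau}-\sigma^2|\le C\delta^{s/2}$.
\end{prop}

\begin{prop}\label{fluct}
For $h\in\sH^s$, we have $\Xi\overset d\longrightarrow\cN(0,\sigma^2)$. If
$\sigma>0$, $\sigma_{N,\tau}\ge\sigma/2$ and $T\ge1$, then
\[
\sup_y|\mathbb P(\Xi\le\sigma_{N,\tau}y)-\Phi(y)|\le C\,\E e^{\|X_0\|}\,T^{-1/2}.
\]
\end{prop}

\begin{prop}\label{lower}
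Let Assumptions \ref{aF} and \ref{aQ} hold, and let $s\in(0,2]$. Given
$(\tau_n,N_n)$ with $\ve_n\to0$, put $\pi_n:=\pi^{N_n}_{\tau_n}$,
$M_n:=\lceil3\ve_n^{-1/2}\rceil$ and $P_n^\perp:=\mathrm{Id}-P^{M_n}$. If
\begin{equation}\label{cond}
\frac{M_n^2\,\varrho(M_n)}{\|P_n^\perp QP_n^\perp\|_{\cL(H)}+M_n^{-2}}\to\infty,
\end{equation}
then there is an $h\in\sH^s_0$, not depending on $\langle x,e_1\rangle$, such that
\[
\limsup_{n\to\infty}\varrho(M_n)^{-s/2}|\pi_n(h)-\pi(h)|>0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is in Proposition~\ref{weak}. Part (ii) follows from
Proposition~\ref{fluct} and \eqref{dec}, because a deterministic shift preserves a
limit law only if it tends to zero.

For (iii), choose $\ve_0>0$ by Proposition~\ref{var} so that
$\sigma_{N,\tau}\ge\sigma/2$ whenever $\ve\le\ve_0$. If $\ve>\ve_0$, then
\eqref{BE} is trivial. Otherwise, the Kolmogorov distance between
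$\cN(b,\sigma_{N,\tau}^2)$ and $\cN(0,\sigma^2)$ is at most
$C(|b|+|\sigma^2_{N,\tau}-\sigma^2|)$. By \eqref{dec} and
Propositions~\ref{weak}--\ref{fluct}, the left-hand side of \eqref{BE} is at most
$C(\E e^{\|X_0\|}T^{-1/2}+T^{1/2}\delta^s+\delta^{s/2})$. Finally,
$2\delta^{s/2}\le T^{-1/2}+T^{1/2}\delta^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Sufficiency is Theorem~\ref{main}(ii). Suppose that
$T_n\ve_n^{s\beta}\ge c$ along a subsequence. Since
$M^2\varrho(M)\ge cM^{2-2\beta}\to\infty$, condition \eqref{cond} holds, and
$\varrho(M_n)\ge c\ve_n^\beta$. Proposition~\ref{lower} provides an $h$ with
$\sqrt{T_n}\,[\pi_n(h)-\pi(h)]\not\to0$. The CLT fails for this $h$ by
Theorem~\ref{main}(ii).

(ii) Pass to a subsequence with $M_{n+1}\ge2M_n$, $M_n\ge4^n$ and
$T_n\ve_n^s\ge4^n$. Define $Qe_j=q_je_j$ by
\[
q_j:=j^{-3/2}+\sum_n2^{-n}M_n^{-1}\mathbf 1_{\{M_n<j\le2M_n\}} .
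\]
This operator is of trace class and all $q_j$ are positive, so
Assumption~\ref{aQ} holds with $\beta=1$. Moreover,
$\varrho(M_n)\ge c2^{-n}M_n^{-2}$ and
$\|P_n^\perp QP_n^\perp\|_{\cL(H)}\le2/M_n$. Hence \eqref{cond} holds and
$T_n\varrho(M_n)^s\ge c$. We conclude as in (i).
\end{proof}

Parts (i) and (ii) of Theorem~\ref{main} also give the weak law of large numbers
with no coupling of the parameters.

\begin{coro}
For $h\in\sH^s$, we have $\Pi^N_\tau(h)\to\pi(h)$ in probability as $\ve\to0$ and
$T\to\infty$.
\end{coro}

\begin{remark}
Let $Q=\mathrm{Id}$, so that $\beta=\frac12$.

(a) The term $T^{-1/2}$ in \eqref{BE} cannot be improved. For $F=0$,
$h(x)=\langle x,e_1\rangle$ and $X_0=e_1$, the normalized error is Gaussian, with
bounded variance and with mean of exact order $T^{-1/2}$.

(b) Smoothness beyond $s=2$ does not help. For $F=0$ and $h(x)=\|x\|^2$,
\[
\pi(h)-\pn(h)=\sum_j\Big(\frac1{2\lambda_j}
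-\frac{\tau\mathbf 1_{\{j\le N\}}}{e^{2\lambda_j\tau}-1}\Big)\ge c\,\ve^{1/2}.
\]
By Proposition~\ref{fluct}, the left-hand side of \eqref{BE} is then at least
$c\min\{1,(T\ve)^{1/2}\}-CT^{-1/2}$ for small $\ve$.

(c) Assumption~\ref{aS} cannot be omitted when $s>1$. Let $g$ be the function
given by Proposition~\ref{lower} for $F=0$ and $s=1$. Now take $F(x)=g(x)e_1$ and
$h(x)=\langle x,e_1\rangle$. The modes $j\ge2$ are not affected by this drift, and
\[
\pi(h)=\pi(g)/\lambda_1,\qquad \pn(h)=\tau\pn(g)/(e^{\lambda_1\tau}-1).
\]
So the bias of this linear $h$ is not $o(\ve^{1/4})$.
\end{remark}

\section{Proof of the spectral gap}\label{s4}

\begin{proof}[Proof of Proposition \ref{gap}]
Fix $a>0$, write $V=V_a$, and let $\pi$ be any invariant measure. It suffices to
consider real $g$. Steps 1--4 concern \eqref{spde}, and Step 5 concerns the scheme.

\textit{Step 1: coupling.}
Let $n_*:=\#\{j:\lambda_j\le K\}$, $\lambda_*:=\lambda_{n_*+1}$,
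$\omega:=\lambda_*-K>0$ and $B:=\lambda_*P^{n_*}$, where $P^0=0$. By
Assumption~\ref{aQ}(ii), $B=Q^{1/2}\Gamma$ for some bounded operator $\Gamma$. Fix
$x,v\in H$, write $X=X(\cdot,x)$, and let $\eta$ solve
\[
\dot\eta=(A-B)\eta+F(X+\eta)-F(X),\qquad\eta(0)=v .
\]
Since $-A+B\ge\lambda_*$, we have $\|\eta(t)\|\le e^{-\omega t}\|v\|$. The process
$X+\eta$ solves \eqref{spde} from $x+v$, with $\tilde W$ replaced by
$\tilde W-\int_0^\cdot\Gamma\eta\,\dd r$. Girsanov's theorem gives
\begin{equation}\label{gir}
\cP_tg(x+v)=\E\big[R_t\,g(X(t)+\eta(t))\big],\qquad
R_t:=\exp\Big(\int_0^t\langle\Gamma\eta,\dd\tilde W\rangle
-\frac12\int_0^t\|\Gamma\eta\|^2\dd r\Big).
\end{equation}
As $\int_0^\infty\|\Gamma\eta\|^2\dd r\le C\|v\|^2$ almost surely,
\begin{equation}\label{R}
\E R_t=1,\qquad\E R_t^2\le e^{C\|v\|^2},\qquad\E R_t^{-1}\le e^{C\|v\|^2}.
\end{equation}
In particular, $\|R_t-1\|_{L^2}\le C\|v\|$ for $\|v\|\le1$.

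\textit{Step 2: we show that}
\begin{equation}\label{LY}
\|\cP_tg\|_{s,a}\le Ce^{-ct}\|g\|_{s,a}+C\|g\|_{0,a},\qquad t\ge0 .
\end{equation}
Let $\|v\|\le1$, and omit the argument $t$. If $s\le1$, then \eqref{LY} follows
from \eqref{mom}, \eqref{gir} and
\[
Rg(X+\eta)-g(X)=(R-1)g(X)+R\,(g(X+\eta)-g(X)).
\]

Let $s>1$, and let $J(t)v$ solve $\dot y=(A-B+DF(X))y$ with $y(0)=v$. Because
$\langle DF(\cdot)y,y\rangle\le K\|y\|^2$, solutions of this linear equation
contract at rate $\omega$. The difference $w:=\eta-Jv$ solves the same equation
with zero initial value and the forcing $f:=F(X+\eta)-F(X)-DF(X)\eta$.
Assumption~\ref{aS} gives $\|(-A)^{-\kappa}f(t)\|\le Ce^{-\omega t}\|v\|^s$. Since
$\|(-A)^\kappa S(t)\|_{\cL(H)}\le Ct^{-\kappa}e^{-\lambda_1t/2}$, the function
$w_1(t):=\int_0^tS(t-r)f(r)\dd r$ satisfies $\|w_1(t)\|\le Ce^{-ct}\|v\|^s$. Now
$w-w_1$ solves the linear equation with the forcing $(DF(X)-B)w_1$. Therefore
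$\|w(t)\|\le Ce^{-ct}\|v\|^s$.

Put $\mathcal M_tv:=\int_0^t\langle\Gamma Jv,\dd\tilde W\rangle$. Then
$\|\mathcal M_tv\|_{L^2}\le C\|v\|$, and
\[
R_t-1-\mathcal M_tv=\int_0^t(R_r-1)\langle\Gamma\eta,\dd\tilde W\rangle
+\int_0^t\langle\Gamma w,\dd\tilde W\rangle
\]
has $L^2$ norm at most $C\|v\|^s$. Consider the identity
\begin{align*}
&Rg(X+\eta)-g(X)-\big[g(X)\mathcal Mv+g'(X)Jv\big]\\
&\quad=(R-1-\mathcal Mv)g(X)+(R-1)\big(g(X+\eta)-g(X)\big)\\
&\qquad+\big(g(X+\eta)-g(X)-g'(X)\eta\big)+g'(X)w .
\end{align*}
On the right, the first term has $L^1$ norm at most $C\|g\|_{0,a}V(x)\|v\|^s$. Each
of the other three has $L^1$ norm at most $Ce^{-ct}\|g\|_{s,a}V(x)\|v\|^s$. The
expectation of the square bracket is linear in $v$, with norm at most
$C(\|g\|_{0,a}+e^{-ct}\|g\|_{s,a})V(x)$. This proves \eqref{LY}.

\textit{Step 3: contraction of the oscillation.}
By \eqref{mom}, there is $C_0$ such that $\cP_tV\le\frac12V+C_0$ for $t\ge1$. Write
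$\mathsf V:=V(x)+V(y)$. If $\mathsf V\le8C_0$, then $v=y-x$ is bounded, and
Jensen's inequality and \eqref{R} give
\[
\E(R_t\wedge1)\ge1/\E(1\vee R_t^{-1})\ge\alpha_0>0 .
\]
Following \cite{HM11}, put $b:=\alpha_0/(2C_0)$ and
$|g|_b:=\sup_{x,y}|g(x)-g(y)|/(2+b\mathsf V)$. Subtracting the constant
$\sup(g-|g|_b(1+bV))$ from $g$ gives a function $\tilde g$ with
$|\tilde g|\le|g|_b(1+bV)$. Let $t\ge1$. If $\mathsf V\ge8C_0$, then
\[
|\cP_tg(y)-\cP_tg(x)|\le|g|_b\big(2+\tfrac12b\mathsf V+2bC_0\big)
\le|g|_b\big(2+\tfrac34b\mathsf V\big).
\]
If $\mathsf V\le8C_0$, then \eqref{gir}, applied to $\tilde g$, gives
\begin{align*}
\cP_tg(y)-\cP_tg(x)={}&\E\big[(R\wedge1)(g(X+\eta)-g(X))\big]\\
&+\E\big[(R-1)_+\tilde g(X+\eta)\big]-\E\big[(1-R)_+\tilde g(X)\big].
\end{align*}
The first term is at most $Ce^{-ct}\|g\|_{s,a}$ in absolute value. Since
$\E(R-1)_+=\E(1-R)_+\le1-\alpha_0$, the other two together are at most
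\[
|g|_b\big(2-2\alpha_0+b\cP_tV(x)+b\cP_tV(y)\big)
\le|g|_b\big(2-\alpha_0+\tfrac12b\mathsf V\big).
\]
The two cases show that, for some $\vartheta<1$ and all $t\ge1$,
\begin{equation}\label{osc}
|\cP_tg|_b\le\vartheta|g|_b+Ce^{-ct}\|g\|_{s,a}.
\end{equation}

\textit{Step 4: conclusion.}
By \eqref{LY}, the operators $\cP_t$ are uniformly bounded on $\sH^s_a$. Also
$\|g-\pi(g)\|_{0,a}\le C|g|_b\le C\|g\|_{0,a}$. Iterating \eqref{osc}, we obtain
\[
\|\cP_{nt}g-\pi(g)\|_{0,a}\le C(\vartheta^n+e^{-ct})\|g\|_{s,a}.
\]
Applying \eqref{LY} to $\cP_{nt}g-\pi(g)$ then gives
\[
\|\cP_{(n+1)t}g-\pi(g)\|_{s,a}\le C(\vartheta^n+e^{-ct})\|g\|_{s,a}.
\]
Fix $n$ and $t$ so large that the factor on the right is at most $\frac12$. The
semigroup property yields the exponential decay, and the decay implies that $\pi$
is unique.

\textit{Step 5: the scheme.}
For $x,v\in H_N$, let $\eta_0=v$ and
\[
\eta_{k+1}=P^NS(\tau)(\eta_k+\tau f_k),\qquad
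f_k:=F(X^N_k+\eta_k)-F(X^N_k)-B\eta_k .
\]
The bounded operator $A_*:=\min\{-A,\lambda_*\}$ satisfies $A_*+B\ge\lambda_*$ and
$\|P^NS(\tau)y\|\le\|e^{-\tau A_*}y\|$. Therefore
\[
\|\eta_{k+1}\|^2\le\|\eta_k\|^2+2\tau\langle\eta_k,f_k-A_*\eta_k\rangle
+C\tau^2\|\eta_k\|^2\le e^{-\omega\tau}\|\eta_k\|^2
\]
for $\tau\le\tau_0$, if $\tau_0$ is small. The sequence $X^N_k+\eta_k$ solves
\eqref{scheme} with $\Delta W_k$ replaced by $\Delta W_k-\tau B\eta_k$. So
\eqref{gir} and \eqref{R} hold at grid times, with $\eta:=\eta_k$ on
$[t_k,t_{k+1})$. Steps 2--4 now apply, with $\gamma\le1$ in place of $s$ and with
constants independent of $N$ and $\tau$.
\end{proof}

\section{Proofs of Propositions in Section \ref{s3}}\label{s5}

\subsection{Proof of Proposition \ref{weak}}
Extend $W$ to negative times. Let $U$ be uniform on $[0,\tau)$ and independent of
$W$, and put $k(t):=\lfloor(t+U)/\tau\rfloor$. Let $(Y_k)$ be the scheme started at
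$x$ and driven by the increments $W(t_{k+1}-U)-W(t_k-U)$, and put
$Y(t):=Y_{k(t)}$. Given $U$, the sequence $(Y_k)$ has the law of $(X^N_k(x))$.
Moreover $Y(t_k)=Y_k$. We compare $Y$ with $X=X(\cdot,x)$, which does not depend
on $U$.

For $0\le r<t$, define
\[
\cE(t,r):=\mathbf 1_{\{k(r)<k(t)\}}P^NS(t_{k(t)}-t_{k(r)})-S(t-r),\qquad
\bar\cE(t,r):=\E\,\cE(t,r).
\]
Let $\nu(t):=0$ if $t$ is a multiple of $\tau$, and $\nu(t):=\mu(t)$ otherwise.

\begin{lemma}\label{kernel}
For $\ell=t-r$ and $y\in H$,
\[
\|\cE(t,r)y\|\le C\mu(\ell)\|S(\tfrac\ell4)y\|,\qquad
\|\bar\cE(t,r)y\|\le C\mu(\ell)^2\|S(\tfrac\ell4)y\|.
\]
Also, $\|S(t_{k(t)})-S(t)\|_{\cL(H)}\le C\nu(t)$ and
$\|\E S(t_{k(t)})-S(t)\|_{\cL(H)}\le C\nu(t)^2$.
\end{lemma}

\begin{proof}
All these operators are diagonal in the basis $(e_j)$. If $j>N$, then
$\lambda_j^{-1}\le\ve$, so $e^{-\lambda_j\ell}\le C\mu(\ell)^2e^{-\lambda_j\ell/4}$.

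Let $j\le N$ and $\ell':=t_{k(t)}-t_{k(r)}$. We have $|\ell'-\ell|<\tau$, and
$\E\ell'=\ell$ because $\E t_{k(t)}=t$. If $\ell'>0$, then
$\ell'\ge\max\{\tau,\ell-\tau\}\ge\ell/2$. This settles the case $\ell\le2\tau$,
in which $\mu(\ell)\ge\frac12$. If $\ell>2\tau$, then $\ell'\ge\ell/2$, and
Taylor's formula gives
\[
|e^{-\lambda_j\ell'}-e^{-\lambda_j\ell}|\le\lambda_j\tau e^{-\lambda_j\ell/2},\qquad
|\E e^{-\lambda_j\ell'}-e^{-\lambda_j\ell}|\le(\lambda_j\tau)^2e^{-\lambda_j\ell/2}.
\]
The first two bounds follow. The last two follow in the same way, because
$t_{k(t)}=t$ at multiples of $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
In Steps 1--3 all times belong to $[0,3]$, and $\|g\|_{s,a}=1$.

\textit{Step 1: strong error.}
By the mild forms, the error $e:=Y-X$ satisfies
\begin{equation}\label{err}
\begin{split}
e(t)={}&\int_0^tS(t-r)\big(F(Y(r))-F(X(r))\big)\dd r
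+\int_0^t\cE(t,r)F(Y(r))\dd r\\
&+\int_0^t\cE(t,r)\dd W(r)+b(t),
\end{split}
\end{equation}
where
\[
b(t):=(S(t_{k(t)})-S(t))x
+\mathbf 1_{\{k(t)\ge1\}}P^NS(t_{k(t)})\big(UF(x)+W(0)-W(-U)\big).
\]
The function $r\mapsto\|S(r)Q^{1/2}\|_{\cL_2}$ is nonincreasing, so
$\tau\|S(\tau)Q^{1/2}\|^2_{\cL_2}\le C\tau^\beta$. Hence
$\|b(t)\|_{L^p}\le C\langle x\rangle(\delta+\nu(t))$. By Lemma~\ref{kernel},
\eqref{mu} and \eqref{mom}, the second and third terms in \eqref{err} have $L^p$
norm at most $C\langle x\rangle\delta$. Gr\"onwall's inequality gives
\begin{equation}\label{strong}
\|e(t)\|_{L^p}\le C\langle x\rangle(\delta+\nu(t)),\qquad p\ge1 .
\end{equation}
By \eqref{tay}, for $t=t_k$,
\begin{equation}\label{lin}
\big|\bP_tg(x)-\cP_tg(x)-\E[g'(X(t))e(t)]\big|\le CV_{2a}(x)\delta^s .
\end{equation}
If $s\le1$, then $g'=0$ and this is the required bound. Let $s>1$.

\textit{Step 2: averaging over the shift.}
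Let $\mathcal G:=\sigma(W(r):r\ge0)$ and $\bar e(t):=\E[e(t)\,|\,\mathcal G]$. As
$X$ is $\mathcal G$-measurable, $e$ may be replaced by $\bar e$ in \eqref{lin}.
Conditioning \eqref{err} on $\mathcal G$, we get
\begin{equation}\label{vol}
\bar e(t)=\int_0^tS(t-r)DF(X(r))\bar e(r)\dd r+\rho(t)+\mathcal R(t),\qquad
\rho(t):=\int_0^t\bar\cE(t,r)\dd W(r),
\end{equation}
where $\mathcal R=\mathcal R_1+\dots+\mathcal R_4$ and
\begin{align*}
\mathcal R_1(t)&:=\E\Big[\int_0^tS(t-r)\big(F(Y)-F(X)-DF(X)e\big)(r)\dd r\,\Big|\,\mathcal G\Big],\\
\mathcal R_2(t)&:=\E\Big[\int_0^t\cE(t,r)\big(F(Y)-F(X)\big)(r)\dd r\,\Big|\,\mathcal G\Big],\\
\mathcal R_3(t)&:=\int_0^t\bar\cE(t,r)F(X(r))\dd r,\qquad
\mathcal R_4(t):=\E[b(t)\,|\,\mathcal G].
\end{align*}
By Assumption~\ref{aS} and \eqref{strong},
\[
\|\mathcal R_1(t)\|_{L^2}
\le C\langle x\rangle^2\int_0^t(t-r)^{-\kappa}(\delta^s+\mu(r)^s)\dd r
\le C\langle x\rangle^2t^{-\kappa}\delta^s .
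\]
Here we used \eqref{mu} on $(0,t/2)$, and $\mu(r)^s\le2\ve/t$ on $(t/2,t)$.
Lemma~\ref{kernel}, \eqref{mu}, \eqref{strong} and the Cauchy--Schwarz inequality
give
\begin{align*}
\|\mathcal R_2(t)\|_{L^2}&\le C\langle x\rangle\int_0^t\mu(t-r)(\delta+\mu(r))\dd r
\le C\langle x\rangle\delta^2,\\
\|\mathcal R_3(t)\|_{L^2}&\le C\langle x\rangle\int_0^t\mu(t-r)^2\dd r
\le C\langle x\rangle\ve .
\end{align*}
Given $U$, the increment $W(0)-W(-U)$ is centered and independent of $\mathcal G$.
So $\|\mathcal R_4(t)\|\le C\langle x\rangle(\ve+\nu(t)^2)$. Altogether,
\begin{equation}\label{rem}
\|\mathcal R(t)\|_{L^2}\le C\langle x\rangle^2\big(t^{-\kappa}\delta^s+\nu(t)^2\big).
\end{equation}

Let $G(t,r)$ be the resolvent kernel of \eqref{vol}, defined by
\begin{equation}\label{G}
G(t,r)=S(t-r)DF(X(r))+\int_r^tS(t-u)DF(X(u))G(u,r)\dd u .
\end{equation}
It is a function of the path $X$, and $\|G(t,r)\|_{\cL(H)}\le C$. We have
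\[
\bar e(t)=(\rho+\mathcal R)(t)+\int_0^tG(t,r)(\rho+\mathcal R)(r)\dd r .
\]
By \eqref{rem} and \eqref{mu}, at a grid time $t>0$ the terms containing
$\mathcal R$ contribute at most $CV_{2a}(x)t^{-\kappa}\delta^s$ to
$\E[g'(X(t))\bar e(t)]$. It remains to prove, for $0\le r<t$, that
\begin{equation}\label{pair}
\begin{split}
|\E[g'(X(t))\rho(t)]|&\le CV_a(x)\delta^s,\\
|\E[g'(X(t))G(t,r)\rho(r)]|&\le CV_a(x)(t-r)^{-\kappa}\delta^s .
\end{split}
\end{equation}

\textit{Step 3: reflection of the noise.}
Fix $r$. Partition $[0,r]$ by intersecting it with $(r-\ve,r]$ and with
$(r-2^l\ve,r-2^{l-1}\ve]$, $l\ge1$, and call the pieces $I_l$, $l\ge0$. Then
$\rho(r)=\sum_l\rho_l$ with $\rho_l:=\int_{I_l}\bar\cE(r,u)\dd W(u)$. By
Lemma~\ref{kernel} and Assumption~\ref{aQ}(i),
\begin{equation}\label{rhol}
\|\rho_l\|_{L^2}\le C4^{-l}(2^l\ve)^{\beta/2}.
\end{equation}
Let $X^l$ solve \eqref{spde} from $x$ with the Wiener process
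$\int_0^\cdot(1-2\cdot\mathbf 1_{I_l})\dd W$. The pairs $(X,\rho_l)$ and
$(X^l,-\rho_l)$ have the same law. Hence, for the random linear functional
$\xi(X):=g'(X(t))G(t,r)$,
\begin{equation}\label{refl}
\E[\xi(X)\rho_l]=\tfrac12\E\big[(\xi(X)-\xi(X^l))\rho_l\big].
\end{equation}
At time $u$, the two stochastic convolutions differ by
$2\int_{I_l\cap[0,u]}S(u-u')\dd W(u')$. This Gaussian variable has second moment at
most $C|I_l|^\beta$, by the monotonicity noted in Step 1. Gr\"onwall's inequality
gives
\[
\sup_{u\le3}\|X(u)-X^l(u)\|_{L^4}\le C(2^l\ve)^{\beta/2}.
\]
Let $G^l$ be the kernel \eqref{G} for $X^l$, and put
$d(u):=\|X(u)-X^l(u)\|^{s-1}$. By Assumption~\ref{aS},
\begin{align*}
\|(G-G^l)(t,r)\|_{\cL(H)}\le{}&C(t-r)^{-\kappa}d(r)
+C\int_r^t(t-u)^{-\kappa}d(u)\dd u\\
&+L_F\int_r^t\|(G-G^l)(u,r)\|_{\cL(H)}\dd u .
\end{align*}
We take $L^4$ norms and apply Gr\"onwall's inequality. Together with \eqref{hol}
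and \eqref{mom}, this yields
\[
\|\xi(X)-\xi(X^l)\|_{L^2}\le CV_a(x)(t-r)^{-\kappa}(2^l\ve)^{(s-1)\beta/2}.
\]
By \eqref{rhol} and \eqref{refl},
\[
|\E[\xi(X)\rho(r)]|\le CV_a(x)(t-r)^{-\kappa}\,\delta^s
\sum_{l\ge0}2^{l(s\beta/2-2)} .
\]
The series converges because $s\beta\le2$. This is the second bound in
\eqref{pair}. The first is obtained in the same way, with $r=t$ and
$\xi(X)=g'(X(t))$. The first assertion is thus proved for $t_k\le3$.

\textit{Step 4: long times.}
If $t_k>3$, choose grid times $0=u_0<\dots<u_j=t_k$ with $1\le u_i-u_{i-1}\le3$.
On $H_N$,
\[
\bP_{t_k}g-\cP_{t_k}g=\sum_{i=1}^j\bP_{u_{i-1}}
\big(\bP_{u_i-u_{i-1}}-\cP_{u_i-u_{i-1}}\big)\big(\cP_{t_k-u_i}g-\pi(g)\big).
\]
By the short-time bound, Proposition~\ref{gap} and \eqref{mom}, the $i$th term is
at most $Ce^{-c(t_k-u_i)}\|g\|_{s,a}V_{2a}(x)\delta^s$. Summing over $i$ proves the
first assertion. The second follows by taking $x=0$ and letting $k\to\infty$.
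\end{proof}

\subsection{Proof of Proposition \ref{var}}
\begin{proof}
For a grid time $t>0$, we have
\[
\bar{\mathsf c}(t)-\mathsf c(t)=\pn\big(h(\bP_th-\cP_th)\big)
+(\pn-\pi)(h\cP_th)+\pi(h)^2-\pn(h)^2 .
\]
Since $\|h\cP_th\|_{s,2}\le C$, Proposition~\ref{weak} bounds this by
$C(1+t^{-\kappa})\delta^s$. Proposition~\ref{gap} bounds it by $Ce^{-ct}$. Taking
the geometric mean of the two bounds and summing, we get
\[
\tau\sum_{k\ge1}|\bar{\mathsf c}(t_k)-\mathsf c(t_k)|\le C\delta^{s/2}.
\]
Now let $X$ be stationary, $\bar h:=h-\pi(h)$ and $0\le u\le\tau$. By
Proposition~\ref{gap}, \eqref{tay} with exponent $\gamma$, and \eqref{incr},
\[
|\mathsf c(t+u)-\mathsf c(t)|
=\big|\E\big[\bar h(X(0))\big(\cP_t\bar h(X(u))-\cP_t\bar h(X(0))\big)\big]\big|
\le Ce^{-ct}\delta^\gamma .
\]
Therefore $|\sigma^2-2\tau\sum_{k\ge1}\mathsf c(t_k)|\le C\delta^\gamma$. Since
$\gamma\ge s/2$ and $\tau\bar{\mathsf c}(0)\le C\tau$, the result follows.
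\end{proof}

\subsection{Proof of Proposition \ref{fluct}}
\begin{proof}
We run Nagaev's argument and check that its constants are uniform in $N$ and
$\tau$. Let $\mathcal B$ be the Banach space $\sH^\gamma_1$ on $H_N$, and put
\[
\Sigma_k(x):=\tau\sum_{i<k}\big(h(X^N_i(x))-\pn(h)\big),\qquad
\cL^\theta_kg(x):=\E\big[e^{\ii\theta\Sigma_k(x)}g(X^N_k(x))\big].
\]
Then $\Xi=\Sigma_m(P^NX_0)/\sqrt T$, and the Markov property gives
$\cL^\theta_{k+l}=\cL^\theta_k\cL^\theta_l$.

\textit{Step 1: smoothness in $\theta$.}
Let $t_k\in[1,3]$, $0<\|v\|\le1$, $p\ge1$ and $a_0:=e^{-c_0}<1$. By
Proposition~\ref{apriori}, for every $a>0$,
\begin{align*}
\|\Sigma_k(x)\|_{L^p}+\|v\|^{-\gamma}\|\Sigma_k(x+v)-\Sigma_k(x)\|_{L^p}
&\le CV_a(x),\\
\|g(X^N_k(x))\|_{L^p}+\|v\|^{-\gamma}\|g(X^N_k(x+v))-g(X^N_k(x))\|_{L^p}
&\le C\|g\|_{\mathcal B}V_{a_0}(x).
\end{align*}
Take $a=(1-a_0)/5$. By H\"older's inequality, the operators
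$g\mapsto\E[\Sigma_k^le^{\ii\theta\Sigma_k}g(X^N_k)]$, for $0\le l\le4$ and
$|\theta|\le1$, are uniformly bounded on $\mathcal B$. By Taylor's formula,
$\theta\mapsto\cL^\theta_k$ is of class $C^3$ in the operator norm, with uniformly
bounded derivatives.

\textit{Step 2: perturbation.}
Let $n:=\lceil1/\tau\rceil$ and $L_\theta:=\cL^\theta_n$, and regard $\pn$ as the
projection $g\mapsto\pn(g)1$. Proposition~\ref{gap} gives
$\|L_0^j-\pn\|\le Ce^{-cj}$. Fix $\vartheta\in(e^{-c},1)$. The resolvent
\[
(z-L_0)^{-1}=\frac{\pn}{z-1}+\sum_{j\ge0}z^{-j-1}(L_0^j-\pn)
\]
is uniformly bounded on $\{|z|\ge\vartheta,\ |z-1|\ge(1-\vartheta)/2\}$. By the
Neumann series, there is $\theta_0>0$, independent of $N$ and $\tau$, such that the
same holds for $(z-L_\theta)^{-1}$ and its first three $\theta$-derivatives when
$|\theta|\le\theta_0$. Integrating $z^j(z-L_\theta)^{-1}$ over the two boundary
circles gives
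\[
L_\theta^j=z_\theta^jE_\theta+D_{\theta,j}.
\]
Here $E_\theta$ is a projection, which has rank one because it depends
continuously on $\theta$ and $E_0=\pn$. Also $D_{0,j}1=0$. After decreasing
$\theta_0$, the eigenvalue is $z_\theta=\pn(L_\theta E_\theta1)/\pn(E_\theta1)$,
with $z_0=1$. The maps $E_\theta$, $z_\theta$ and $\vartheta^{-j}D_{\theta,j}$ are
uniformly bounded in $C^3$.

The function $\pn(L^j_\theta1)$ is the characteristic function of $\Sigma_{jn}$ in
the stationary regime. Differentiating it at $\theta=0$ gives $0=jz_0'+O(1)$, so
$z_0'=0$. Differentiating twice gives $-\E\Sigma_{jn}^2=jz_0''+O(1)$, so
$z_0''=-t_n\sigma^2_{N,\tau}$. Hence, for small $\theta_0$,
\begin{equation}\label{eig}
z_\theta=\exp\big(-\tfrac12t_n\sigma^2_{N,\tau}\theta^2+O(|\theta|^3)\big).
\end{equation}
For $T\ge1$, write $m=k+jn$ with $n\le k<2n$, so that $1\le t_k=T-jt_n\le3$. In
$\mathcal B$ we have $\cL_k^\theta E_\theta1=1+O(|\theta|)$ and
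$\cL_k^\theta D_{\theta,j}1=O(|\theta|\vartheta^j)$. Therefore
\begin{equation}\label{chf}
\big|\E e^{\ii\theta\Sigma_m(x)}-z_\theta^j\big|
\le CV_1(x)|\theta|\big(|z_\theta|^j+\vartheta^j\big).
\end{equation}

\textit{Step 3: conclusion.}
Take $\theta=u/\sqrt T$ with $u$ fixed. By \eqref{eig} and Proposition~\ref{var},
$z_\theta^j\to e^{-\sigma^2u^2/2}$. By \eqref{chf} and $V_1(P^Nx)\le V_1(x)$, the
conditional characteristic function of $\Xi$ given $X_0$ has the same limit.
Dominated convergence proves the first assertion.

If $\sigma_{N,\tau}\ge\sigma/2>0$, decrease $\theta_0$ so that
$\max\{|z_\theta|,\vartheta\}\le e^{-c\theta^2}$. Then \eqref{eig} and \eqref{chf}
give
\[
\big|\E e^{\ii u\Xi}-e^{-\sigma^2_{N,\tau}u^2/2}\big|
\le C\,\E e^{\|X_0\|}\,T^{-1/2}(|u|+|u|^3)e^{-cu^2},\qquad|u|\le\theta_0\sqrt T .
\]
Esseen's smoothing inequality \cite[Section XVI.3]{F} states that, for every
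$u_0>0$,
\[
\sup_y|\mathbb P(\Xi\le\sigma_{N,\tau}y)-\Phi(y)|
\le C\int_{-u_0}^{u_0}
\frac{|\E e^{\ii u\Xi}-e^{-\sigma^2_{N,\tau}u^2/2}|}{|u|}\dd u
+\frac{C}{\sigma_{N,\tau}u_0}.
\]
The choice $u_0=\theta_0\sqrt T$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
\begin{proof}
Write $\varrho_n:=\varrho(M_n)$ and $d_n:=\varrho_n^{1/2}/16$. Then $d_n\to0$, and
$M_n^{-2}=o(d_n)$ by \eqref{cond}.

\textit{Step 1: the high modes separate $\pi$ from $\pi_n$.}
We claim that
\begin{equation}\label{sep}
\pi(\|P_n^\perp x\|\le4d_n)\to0,\qquad
\pi_n(\|P_n^\perp x\|>d_n)\le\tfrac14\quad\text{for large }n .
\end{equation}
Let $X$ be stationary, and let $O:=\int_0^1S(1-r)\dd W(r)$. The mild form gives
$\|P_n^\perp(X(1)-O)\|_{L^2}\le CM_n^{-2}$. The covariance $C_n$ of the Gaussian
variable $P_n^\perp O$ has trace in $[\varrho_n/4,\varrho_n/2]$. Its norm is at
most $\|P_n^\perp QP_n^\perp\|_{\cL(H)}/(2\lambda_{M_n+1})$, which is
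$o(\varrho_n)$ by \eqref{cond}. Thus
\[
\mathrm{Var}\|P_n^\perp O\|^2=2\,\mathrm{Tr}(C_n^2)=o(\varrho_n^2).
\]
So $\|P_n^\perp O\|\ge\frac25\varrho_n^{1/2}$ with probability tending to one. This
proves the first claim.

The second claim is trivial if $M_n\ge N_n$. If $M_n<N_n$, then
$N_n^{-2}\le\ve_n/9$, so $\lambda_j\tau_n\ge8\pi^2$ for $j>M_n$. Iterate
\eqref{scheme} in the stationary regime, and use $y/(e^{2y}-1)\le e^{-y}$. We
obtain
\[
\pi_n(\|P_n^\perp\cdot\|^2)^{\frac12}
\le CM_n^{-2}+\Big(\sum_{j>M_n}\frac{q_j\tau_n}{e^{2\lambda_j\tau_n}-1}\Big)^{\frac12}
\le o(d_n)+16e^{-4\pi^2}d_n .
\]
Markov's inequality gives the second claim.

\textit{Step 2: construction of $h$.}
Put $\mathcal D_n(g):=d_n^{-s}(\pi_n(g)-\pi(g))$. Suppose, for a contradiction,
that $\mathcal D_n(g)\to0$ for every $g\in\sH^s_0$ that does not depend on
$\langle x,e_1\rangle$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on
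$[0,1]$ and $0$ on $[2,\infty)$. Define
\[
\psi_n(x):=\psi(\|P_n^\perp x\|/d_n),\qquad
\chi_n(x):=1-\psi\big(\|P_n^\perp x\|/(2d_n)\big).
\]
Then $\psi_n\chi_n=0$, and $\chi_n(x)=1$ if $\|P_n^\perp x\|\ge4d_n$. We choose
$n_1<n_2<\cdots$ inductively and set
\[
f_i:=\prod_{l<i}\chi_{n_l},\qquad g_i:=d_{n_i}^s\psi_{n_i}f_i .
\]
Given $n_1,\dots,n_{i-1}$, take $n=n_i$ so large that the following hold.
\begin{itemize}
\item[(a)] $\pi(\|P_n^\perp x\|\le4d_n)\le2^{-i-4}$ and
$\pi_n(\|P_n^\perp x\|>d_n)\le\frac14$.
\item[(b)] $\pi_n(f_i)\ge\frac78$ and
$|\mathcal D_n(g_1+\dots+g_{i-1})|\le\frac18$.
\item[(c)] $\sup\|D^kf_i\|\le d_n^{-k}$ for $k=1,2$, and
$d_n^s\le d^s_{n_{i-1}}/9$ if $i>1$.
\end{itemize}
Condition (a) can be met by \eqref{sep}. Condition (b) can be met by our
supposition, because (a) at the earlier stages gives $\pi(f_i)\ge\frac{15}{16}$.
Condition (c) can be met because $d_n\to0$.

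Let $h:=\sum_ig_i$. By (c), $\sup\|D^kg_i\|\le Cd_{n_i}^{s-k}$ for $k=0,1,2$, and
so $\|g_i\|_{s,0}\le C$. The series converges uniformly, and if $s>1$ so does the
series of derivatives. The sets $\{g_i>0\}$ are disjoint, and $Dg_i=0$ wherever
$g_i=0$ because $g_i\ge0$. Hence at most two indices contribute to the Taylor
remainder of $h$ between any two points. Thus $h\in\sH^s_0$, and $h$ does not
depend on $\langle x,e_1\rangle$.

By (a) and (b),
$\mathcal D_{n_i}(g_i)\ge\frac78-\frac14-\frac1{16}=\frac9{16}$. By (c),
$0\le\sum_{l>i}g_l\le d_{n_i}^s/8$. Therefore
$\mathcal D_{n_i}(h)\ge\frac9{16}-\frac18-\frac18>0$ for every $i$, which is a
contradiction.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{apriori}]
The Lipschitz bounds follow from Gr\"onwall's inequality. Let
$O(t):=\int_0^tS(t-r)\dd W(r)$, $Z:=X-O$ and $c_0:=(\lambda_1-K_0)/2$. By
Assumption~\ref{aF},
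\[
\frac12\frac{\dd}{\dd t}\|Z\|^2
\le-\lambda_1\|Z\|^2+\langle F(Z),Z\rangle+L_F\|O\|\|Z\|
\le-c_0\|Z\|^2+C(1+\|O\|^2).
\]
Hence $\|X(t,x)\|\le e^{-c_0t}\|x\|+\zeta(t)$, where
\[
\zeta(t):=\|O(t)\|+C\Big(1+\int_0^te^{-2c_0(t-r)}\|O(r)\|^2\dd r\Big)^{1/2}.
\]
The variables $O(r)$ are centered Gaussian with $\E\|O(r)\|^2\le\varrho(0)<\infty$,
so $\sup_r\E e^{c\|O(r)\|^2}<\infty$ for some $c>0$. By Jensen's inequality,
$\sup_t\E e^{c\zeta(t)^2}<\infty$ for a smaller $c$. This gives \eqref{mom}.

For the scheme, let $O_k:=\sum_{i<k}P^NS(t_k-t_i)\Delta W_i$ and
$Z_k:=X^N_k-O_k$. The monotonicity of $\|S(\cdot)Q^{1/2}\|_{\cL_2}$ gives
$\E\|O_k\|^2\le\varrho(0)$. For small $\tau$,
\[
\|Z_{k+1}\|^2\le e^{-2\lambda_1\tau}\|Z_k+\tau F(Z_k+O_k)\|^2
\le e^{-2c_0\tau}\|Z_k\|^2+C\tau(1+\|O_k\|^2),
\]
and the same argument applies.

The mild form gives
\[
\sup_t\E\|(\mathrm{Id}-P^M)X(t,0)\|^2\le C\big(\lambda_{M+1}^{-2}+\varrho(M)\big)\to0
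\quad\text{as }M\to\infty .
\]
With \eqref{mom}, this shows that the laws of $X(t,0)$ are tight. For the scheme,
tightness follows from \eqref{mom} alone. Both semigroups are Feller, so invariant
measures exist. For any invariant measure $\pi$, we have
$\pi(V_a\wedge n)=\pi(\cP_t(V_a\wedge n))$. Letting $t\to\infty$ and then
$n\to\infty$, and using \eqref{mom}, we get $\pi(V_a)\le C(a)$. The scheme is
treated in the same way.

Finally, for a stationary solution,
\begin{align*}
X(1+u)-X(1)={}&(S(u)-\mathrm{Id})\Big[S(1)X(0)
+\int_0^1S(1-r)\big(F(X(r))\dd r+\dd W(r)\big)\Big]\\
&+\int_1^{1+u}S(1+u-r)\big(F(X(r))\dd r+\dd W(r)\big).
\end{align*}
We have
$\|(S(u)-\mathrm{Id})S(\ell)y\|\le C\min\{1,u/\ell\}\|S(\ell/4)y\|$. Thus
\eqref{incr} follows from Assumption~\ref{aQ}(i) and from \eqref{mu} with $u$ in
place of $\ve$.
\end{proof}

\end{document}
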